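\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}

\title{Explicit real-analytic flows with Plykin attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-autonomous first-order equations with elementary real-analytic
right-hand sides are proved to have a Plykin attractor throughout an
explicit parameter range. The proof uses no computer. It describes the
Poincar\'e map on the whole sphere: the map is structurally stable, it has
four sources, and all other points tend to the attractor, whose entropy is
$\ln\frac{3+\sqrt5}{2}$. The equations are a special case of a formula that
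assigns a flow to a curve on the sphere. With suitable curves, this formula
gives a Plykin attractor for every pseudo-Anosov braid on three strands.
\end{abstract}

\end{frontmatter}

Chaos on a uniformly hyperbolic attractor survives all small changes of the
equations \cite{Smale,KH,Rob}. On the sphere, a chaotic attractor of this
kind has at least four complementary domains, and Plykin \cite{Plykin} showed
that four suffice. By a \emph{Plykin attractor} we mean a connected,
one-dimensional, topologically mixing, uniformly hyperbolic attractor whose
complement in the sphere consists of four discs. An approximation argument
shows that some real-analytic time-periodic flows have such an attractor, but
it does not tell us their equations.

The explicit flows in the literature are of two kinds. Hunt \cite{Hunt} built
one together with a mathematical justification of its hyperbolicity. It is of
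class $C^1$, and it is assembled from different expressions in different
regions and time intervals; see \cite{AK}. Kuznetsov \cite{Kuz} gave a
four-stage flow on the sphere and a planar system with smooth coefficients in
closed form. The evidence for hyperbolicity in \cite{Kuz}, and in the related
papers \cite{Kuz2}, is numerical. Wilczak's computer-assisted proof \cite{Wil}
concerns a different system, with a four-dimensional Poincar\'e map of
Smale--Williams type.

Here we give a planar system in closed form, analytic in space and time, and
prove that it has a Plykin attractor. We also determine the dynamics outside
the attractor, and we realize every pseudo-Anosov braiding of the holes. The
geometric idea is classical: the sphere is the quotient of a torus by
$\zeta\mapsto-\zeta$, and the branch points are turned into sources by Smale's
surgery \cite{Smale,KH,Cou}. The use of an increasing quadratic form goes back
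to Lewowicz \cite{Lew}. The new ingredient is an algebraic vector field for
which the growth of this form can be checked at a single point of the sphere.
The reduction to one point rests on an inequality of Regev and
Stephens-Davidowitz \cite{RSD}.

We begin on the unit sphere in $\mathbb R^3$, with standard basis
$\be_1,\be_2,\be_3$. Let $R_0$ be the identity and $R_k$ the half-turn about
$\be_k$. The indices $i,j$ run from $0$ to $3$, and $(k,l,m)$ is a permutation
of $(1,2,3)$. Take a real-analytic curve $\bn(t)=(n_1,n_2,n_3)$ of unit speed
on the sphere that avoids the six points $\pm\be_k$. Assume that
$\bn(t+T)=R\bn(t)$ for some $T>0$ and some rotation $R$ that permutes the
coordinate axes. The four distinct points $\bo_j=R_j\bn$ will be the
\emph{centres} of the holes. Put $\bnu=\bn\times\dot\bn$ and
\[
s_k=\sqrt{1-n_k^2},\quad S=s_1+s_2+s_3,\quad \Pi=s_1s_2s_3,\quad
\rho=S^2/\Pi,\quad B=2/S .
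\]
We regard $\rho$ as a function of the point $\bn$, and write $\nabla$ for the
gradient and the covariant derivative on the sphere. Call the curve
\emph{admissible} if there is a $T$-periodic function $\gamma(t)$ with
\begin{equation}\label{adm}
\dot\gamma=\bnu\cdot(\ddot\bn-\nabla\ln\rho),\qquad |\gamma|\le \Pi/2 .
\end{equation}

The flow is built from the conformal vector fields
\begin{gather*}
M_k(\bx)=\frac{\dot n_k(\be_k-x_k\bx)+\nu_k\,\be_k\times\bx}{s_k^2},\\
V_0=-M_1-M_2-M_3,\qquad V_k=-M_k+M_l+M_m .
\end{gather*}
We have $M_k(\bn)=\dot\bn$. The rotation $R_k$ preserves $M_k$, while $R_l$
and $R_m$ reverse it. Hence $V_j(\bo_i)=\dot\bo_i$ for $i\ne j$, so each $V_j$
carries three of the four centres along their paths. For $\eta>0$ put
\begin{equation}\label{r}
d_j=|\bx-\bo_j|,\quad r_j=r(d_j)=\sqrt{d_j^2+\eta^2}-\eta,\quad
H=\sum_j r_j,\quad p_j=\frac{r_j}{H}.
\end{equation}
The system is
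\begin{equation}\label{sys}
\dot\bx=\sum_{j=0}^3p_jV_j+c(t)\,\nabla(r_0r_1r_2r_3),
\end{equation}
where $c$ is analytic and $T$-periodic. It is real-analytic and invariant
under each $R_j$, and the centres are solutions. Its Poincar\'e map $f$ is the
evolution from time $0$ to time $T$ followed by $R^{-1}$. This is the
stroboscopic map in a uniformly rotating frame. The double cover of the sphere
branched at the centres is a torus, and a lift of $f$ acts on its homology by
a matrix $A\in SL(2,\mathbb Z)$. Up to sign and conjugacy, $A$ depends only on
the motion of the centres and on $R$.

\textbf{Theorem 1.} {\it Let $\bn$ be admissible and $0<\delta\le10^{-2}$.
Suppose that for all $t$
\begin{equation}\label{par}
\delta\le4S^3c\le1.02\,\delta,\qquad 0<\eta\le10^{-4}\delta/\rho^2 .
\end{equation}
Then $f$ satisfies Axiom A and strong transversality, and is structurally
stable. The centres are hyperbolic periodic sources, and every other point
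tends to a Plykin attractor $\Lambda$. The matrix $A$ is hyperbolic. For each
$m\ge1$, the map $f^m$ has exactly $|\tr A^m|$ fixed points in $\Lambda$. The
topological entropy is the logarithm of the spectral radius of $A$.}

\textbf{Theorem 2.} {\it Up to sign and conjugacy, every hyperbolic matrix in
$SL(2,\mathbb Z)$ is the matrix of an admissible curve.}

The simplest admissible curve is a great circle. After stereographic
projection it gives the following system for $W=X+iY$. Three points follow one
another along a figure eight:
\begin{equation}\label{eight}
w_k(t)=\frac{\sqrt2\cos t_k}{\sqrt2\sin t_k-i},\qquad
t_k=t+\frac{2\pi k}{3},\qquad k=1,2,3 .
\end{equation}
Define $r_j$ by (\ref{r}), with
\[
d_0^2=\frac4{1+|W|^2},\qquad
d_k^2=\frac{4|W-w_k|^2}{(1+|W|^2)(1+|w_k|^2)},
\]
and introduce the interpolation polynomials
\[
L_0=\sum_{k=1}^3\dot w_k\frac{(W-w_l)(W-w_m)}{(w_k-w_l)(w_k-w_m)},\qquad
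L_k=\frac{\dot w_l(W-w_m)-\dot w_m(W-w_l)}{w_l-w_m}.
\]
The equations, which have period $2\pi/3$, are
\begin{equation}\label{plane}
\dot W=\frac{r_0L_0+r_1L_1+r_2L_2+r_3L_3}{r_0+r_1+r_2+r_3}
+\frac\varepsilon4(1+|W|^2)^2(\partial_X+i\partial_Y)(r_0r_1r_2r_3).
\end{equation}

\textbf{Theorem 3.} {\it Let $0<\varepsilon\le10^{-4}$ and
$0<\eta\le10^{-5}\varepsilon$. The Poincar\'e map of (\ref{plane}) extends to
a structurally stable analytic diffeomorphism of the sphere. It has a Plykin
attractor, of entropy $\ln\frac{3+\sqrt5}2$, in a bounded part of the plane.
The attractor attracts every point of the plane except the repelling
three-cycle $\{w_k(0)\}$.}

We prove Theorem 1 in four steps. We shall use the identities
$\sum s_k^2=2$, $|\bo_0-\bo_k|=2s_k$ and $\sum d_j^2=8$. Together with
(\ref{adm}) and (\ref{par}) they give
\begin{gather*}
2\le S\le\sqrt6,\quad 0.816\le B\le1,\quad S\Pi\le4/3,\quad
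\rho\ge7,\quad 1/s_k\le\rho/4,\\
|\gamma|\le0.273,\quad c\le0.032\,\delta B,\quad
\textstyle\sum d_j\ge4,\quad H>3.9 .
\end{gather*}
The size of the holes is set by $\ell=\delta/\rho$. Condition (\ref{par})
says that
\begin{equation}\label{cl}
B\ell\le8c\Pi\le1.02\,B\ell .
\end{equation}

\textbf{I. The holes repel.} Let $z$ be the moving, positively oriented
stereographic coordinate with $z(\bn)=0$ and metric $|dz|/(1+|z|^2/4)$, turned
so that $\dot\bn$ is represented by $v=-e^{i\gamma}$. Write
\[
Z=z/\ell=|Z|e^{i\varphi},\qquad N=|Z|-\tfrac12\re Z .
\]
The holes are $U_0=\{N<3/5\}$ and $U_j=R_jU_0$. On the closure of $U_0$ we
have $|z|\le1.2\ell<s_k$, so the holes are discs with disjoint closures. We
claim that
\begin{equation}\label{rep}
\dot N\ge N/30\qquad\text{for }0<N\le3/5 .
\end{equation}

Let $\kappa_k\in\mathbb C$ represent the tangential part of $\be_k$ at $\bn$,
so that $|\kappa_k|=s_k$. In this chart
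$\nabla x_k=\kappa_k-n_kz-\bar\kappa_kz^2/4$ and
$M_k=(v/\kappa_k)\nabla x_k$. The chart itself moves with the rotation field
$v+i\omega z+\bar vz^2/4$, where
$\omega=\bnu\cdot\ddot\bn-\dot\gamma=\bnu\cdot\nabla\ln\rho$. Put
$y_k=2(p_0+p_k)-1$. Then $\sum p_jV_j=-\sum y_kM_k$ and $\sum y_k=4p_0-1$.
Without its last term, (\ref{sys}) therefore reads
\begin{equation}\label{loc}
\dot z=4p_0e^{i\gamma}
+z\Bigl(v\sum_k\frac{y_kn_k}{\kappa_k}-i\omega\Bigr)
+\frac{z^2}4\Bigl(v\sum_k\frac{y_k\bar\kappa_k}{\kappa_k}-\bar v\Bigr).
\end{equation}
For $z=\eta=0$ the value of $y_k$ is $y_k^0=2s_k/S-1$. Differentiating $\rho$
gives $\nabla\ln\rho=-\sum y_k^0n_k/\bar\kappa_k$. So the coefficient of $z$
in (\ref{loc}) becomes $-\dot\rho/\rho$ when $y_k$ is replaced by $y_k^0$.
This is the reason for the choice of $\rho$ and $\gamma$.

As a function of $(r_0,\dots,r_3)$, the quantity $y_k$ satisfies
\begin{equation}\label{dy}
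|\partial_jy_k|\le2/H<0.52,\qquad |\partial_i\partial_jy_k|\le4/H^2<0.27 .
\end{equation}
With $\chi=|z|+\eta\le1.201\ell$, we get $|y_k-y_k^0|\le2.1\chi$ and
$|4/H-B|\le1.03\chi$. Also $\sum|n_k|/s_k\le\sqrt3\rho/4$. Thus (\ref{loc})
becomes
\begin{equation}\label{loc2}
\dot z+\frac{\dot\rho}{\rho}z=Be^{i\gamma}r_0+E,\qquad
|E|\le(0.91\rho+2.03)\chi|z|\le0.018B|z| .
\end{equation}

The last term of (\ref{sys}) is
$c\,r_1r_2r_3\,r'(d_0)\nabla d_0+c\,r_0\nabla(r_1r_2r_3)$. Here
$r_k\ge2s_k(1-\rho\chi/8)$, so $r_1r_2r_3\ge0.995\cdot8\Pi$. Moreover
$|\nabla(r_1r_2r_3)|\le12$. Using (\ref{cl}), we obtain for the full system
\[
\dot Z/B=a|Z|e^{i\gamma}+b\,r'(d_0)e^{i\varphi}+E',\qquad
b\ge0.995,\quad |E'|\le0.022|Z| ,
\]
where $a=r_0/|z|$. Since $r$ is convex, $0\le a\le r'(d_0)$.

Put $\mu=1-\frac12\cos\varphi$, so that $N=\mu|Z|$. We have
\[
\tfrac23\mu^2-\tfrac12+\cos\varphi=\tfrac16(1+\cos\varphi)^2,\qquad
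|\sin\varphi|\le\tfrac54-\tfrac34\cos\varphi\le2\mu^2 .
\]
Hence $\cos(\varphi-\gamma)-\frac12\cos\gamma
\ge-(\frac23+2|\gamma|)\mu^2\ge-1.22\mu^2$. Since
$\dot N=\re[(e^{-i\varphi}-\frac12)\dot Z]$, it follows that
\[
\dot N/B\ge\mu\,r'(d_0)(0.995-1.22N)-0.033|Z|\ge0.13\,r'(d_0)-0.033|Z| .
\]
Finally, $r'(d_0)\ge d_0/(d_0+\eta)\ge0.8|Z|$ and $|Z|\ge2N/3$. This proves
(\ref{rep}).

\textbf{II. A quadratic form grows when $c=\eta=0$.} Let $z_k$ be the
coordinate of $\bo_k$, with $z/z_k=0$ if $z_k=\infty$. Define
\[
P(z)=z\prod_k(1-z/z_k),\qquad q=\rho\,\frac{dz^2}{P(z)},\qquad Q=\re q .
\]
Away from the centres, $Q$ is a quadratic form of signature $(1,1)$ on tangent
vectors. A dot over $q$ or $Q$ denotes the derivative along a solution of the
variational equation. In this step we set $c=\eta=0$ and show that
\begin{equation}\label{Q0}
\dot Q\ge\tfrac{15}{16}B|q| .
\end{equation}

The integral $\zeta=\int_0^z\sqrt q$ identifies the double cover with a torus
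$\mathbb C/\mathcal L$, where the lattice $\mathcal L$ depends on $t$. We have
$q=d\zeta^2$, and the centres correspond to the half-periods $\omega_j$, with
$\omega_0=0$. Translation by $\omega_j$ descends to a M\"obius map that
permutes the centres as $R_j$ does, so this map is $R_j$. In particular, $q$
is invariant under $R_j$.

The flow lifts to $\dot\zeta=F(\zeta,t)$, and
$F(\zeta+\lambda)=F(\zeta)+\dot\lambda$ for $\lambda\in\frac12\mathcal L$. By
(\ref{loc2}),
\begin{equation}\label{F0}
F=\tfrac12Be^{i\gamma}\bar\zeta+O(|\zeta|^3),
\end{equation}
so $F$ is continuous everywhere.

The field $V_k-V_0$ equals $4v$ at $z=0$ and vanishes at $z_l$ and $z_m$. It
is therefore $4v(1-z/z_l)(1-z/z_m)$. On the other hand,
\begin{equation}\label{dk}
\frac{d_k}{d_0}=\frac{2s_k|1-z/z_k|}{|z|},\qquad
\partial_z\ln\frac{d_k}{d_0}=-\frac1{2z(1-z/z_k)} .
\end{equation}
Hence $\sum p_jV_j=V_0+8e^{i\gamma}P\,\Phi_z$, where $\Phi=\ln(H/d_0)$.
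Passing to the coordinate $\zeta$, we see that
$F-8\rho e^{i\gamma}\Phi_\zeta$ is holomorphic off $\frac12\mathcal L$.

\textbf{Lemma.} {\it There is a smooth real function $\Psi$ on $\mathbb C$
such that $\Phi-\Psi$ is harmonic off $\frac12\mathcal L$, the Hessian of
$\Psi$ is $\mathcal L$-periodic, and
$\operatorname{Hess}\Psi(\zeta)\ge\operatorname{Hess}\Psi(0)$ for all $\zeta$.}

\emph{Proof.} After multiplying $\zeta$ by a constant we may assume that
$\mathcal L=\mathbb Z+\tau\mathbb Z$, where $\tau=\tau_1+i\tau_2$ and
$\tau_2>0$. Write $\zeta=\zeta_1+i\zeta_2$. The four Jacobi theta functions
are, up to unimodular constants, the sums of
$e^{\pi iu^2\tau+2\pi iu\zeta}$ over $u\in\mathbb Z$ or
$u\in\mathbb Z+\frac12$, with or without alternating signs. Let $\vartheta_j$
be the one that vanishes at $\omega_j$. The function
$\Theta_j=e^{-2\pi\zeta_2^2/\tau_2}|\vartheta_j|^2$ is $\mathcal L$-periodic
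and is the translate of $\Theta_0$ by $\omega_j$.

The logarithms of $d_j/d_0$ and $\Theta_j/\Theta_0$ are harmonic on the torus
apart from the same singularities, so they differ by a constant. Both change
sign under translation by $\omega_j$, so the constant is zero. We may thus
take $\Psi=\ln\sum|\vartheta_j|^2$. Multiply out the series, write the two
summation indices as $a+b$ and $a-b$, and apply Poisson summation in $b$:
\begin{align*}
\sum_j|\vartheta_j|^2
&=2\sum_{a\in\frac12\mathbb Z}e^{-2\pi\tau_2a^2-4\pi a\zeta_2}
\sum_{b\in\mathbb Z}e^{-2\pi\tau_2b^2+4\pi ib(\zeta_1+a\tau_1)}\\
&=\sqrt{2/\tau_2}\;e^{2\pi\zeta_2^2/\tau_2}\,\Gamma(\zeta),\qquad
\Gamma(\zeta)=\sum_{\lambda\in\frac12\mathcal L}
e^{-2\pi|\zeta+\lambda|^2/\tau_2}.
\end{align*}
So $\Psi$ is $\ln\Gamma$ plus a quadratic polynomial.

The required inequality for $\ln\Gamma$ is due to Regev and
Stephens-Davidowitz \cite{RSD}, and we recall their argument. For each coset
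$C$ of $\mathcal L$ in $\frac12\mathcal L$, let
$g_C(\zeta)=\sum_{\lambda\in C}e^{-\pi|\zeta+\lambda|^2/\tau_2}$. The
parallelogram law gives
$\Gamma(\zeta)\Gamma(\xi)=\sum_Cg_C(\zeta+\xi)g_C(\zeta-\xi)$. In particular,
$\sum_Cg_C^2=\Gamma(0)\Gamma$. By the Cauchy--Schwarz inequality,
\[
\Gamma(\zeta)^2\Gamma(\xi)^2\le\Gamma(0)^2\Gamma(\zeta+\xi)\Gamma(\zeta-\xi).
\]
Take logarithms and compare the terms of second order in $\xi$. \hfill$\square$

The function $F-8\rho e^{i\gamma}\Psi_\zeta$ is continuous, and holomorphic
off a discrete set, so it is entire. Its derivative is periodic, hence
constant. Since $\dot q=2F_\zeta q+2F_{\bar\zeta}|q|$, formula (\ref{F0})
gives
\[
\dot q=\alpha q+e^{i\gamma}\beta|q|,\qquad
\alpha=16\rho e^{i\gamma}\bigl(\Psi_{\zeta\zeta}-\Psi_{\zeta\zeta}(0)\bigr),
\qquad \beta=16\rho\Psi_{\zeta\bar\zeta},
\]
with $\beta(0)=B$. The Lemma says precisely that $|\alpha|\le\beta-B$.
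Therefore $\dot Q\ge[B-(1-\cos\gamma)\beta]\,|q|$. To bound $\beta$, we compute
\[
\beta=16|P|\sum_{i<j}p_ip_j\Bigl|\partial_z\ln\frac{d_i}{d_j}\Bigr|^2
=\frac2\Pi\sum_ks_k^2(p_lp_m+p_0p_k)\le\frac3{4\Pi}.
\]
Here the pair $(0,k)$ is evaluated by (\ref{dk}), and the pair $(l,m)$ by the
symmetry $R_l$. By (\ref{adm}),
$(1-\cos\gamma)\beta\le3\Pi/32\le B/16$. This proves (\ref{Q0}).

Vectors of $\mathcal L$ obey $\dot\lambda=\langle DF\rangle\lambda$, where the
brackets denote the mean over the torus. Inequality (\ref{Q0}) is linear in
$DF$, so it holds for this mean. The rotation $R^{-1}$ lifts to
$\zeta\mapsto\pm\zeta$. Consequently $Q(A\xi)>Q(\xi)$ for all $\xi\ne0$, and
$A$ has no eigenvalue of modulus one.

\textbf{III. The form grows for the full system.} We now show that under
(\ref{par})
\begin{equation}\label{Q1}
\dot Q\ge|q|/100\qquad\text{outside the holes.}
\end{equation}
By symmetry we may assume that $\bo_0$ is the nearest centre. Then $d=d_0$
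satisfies $0.39\ell\le d\le\sqrt2$. Put
\[
D=d_0d_1d_2d_3,\qquad G_j=\nabla\ln d_j,\qquad G=\textstyle\sum G_j,
\]
and write tangent vectors as complex numbers in an orthonormal frame. The
differential $q$ is holomorphic, and its norm is a constant multiple of $1/D$.
Hence $\nabla_Jq=-J\bar Gq$ for any vector $J$. Adding a field $J$ to the flow
therefore adds to $\dot q$, on a vector $\xi$, the amount
\begin{equation}\label{add}
q\,\bigl(2\nabla_\xi J/\xi-J\bar G\bigr).
\end{equation}

First take $J=c\nabla D=cDG$. In terms of the angular distance $\theta$ from
$\bo_j$ we have $d_j=2\sin(\theta/2)$. This gives $|G_j|^2=d_j^{-2}-\frac14$
and $\nabla_\xi G_j=-\xi/4-G_j^2\bar\xi$. So (\ref{add}) equals
\[
cDq\Bigl[-2+\Bigl(2\sum_{i<j}G_iG_j-\sum_jG_j^2\Bigr)\frac{\bar\xi}\xi\Bigr].
\]
All terms but the one with $G_0^2$ are bounded:
\[
2D\le8,\qquad 2D\sum_{i<j}|G_iG_j|\le2\sum_{i<j}d_id_j\le24,\qquad
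D\sum_{k=1}^3|G_k|^2\le12 .
\]
The remaining term has real part $-cD|G_0|^2\cos(\varphi-\psi)|q|$, where
$\psi=\arg\prod(1-z/z_k)$. Since $|d_k-2s_k|\le d$, the number
$D|G_0|^2=d_1d_2d_3/d-D/4$ differs from $8\Pi/d$ by at most $13$. The unit
complex number in the direction of $1-z/z_k$ differs from $1$ by at most
$d/s_k$. Indeed, this is trivial if $d\ge2s_k$, and otherwise
$|z/z_k|\le d/(2s_k)$. Hence
$(8\Pi/d)|e^{i\psi}-1|\le8\sum_k s_ls_m\le16$. Altogether, $J$ adds at least
\[
-c\,\bigl(8\Pi\cos\varphi/d+73\bigr)|q|
\]
to $\dot Q$. Outside $U_0$, and for $\cos\varphi>0$, we have
$\cos\varphi/|Z|\le\frac53\mu\cos\varphi\le\frac56$. Also
$1/d\le1/|z|+1/2$. By (\ref{cl}), the loss in $\dot Q/|q|$ is at most
\begin{equation}\label{loss1}
1.02\,(5/6+\ell/2)B+73c\le\tfrac78B .
\end{equation}

It remains to replace $d_j$ by $r_j$. We have $|\nabla d_j|\le1$ and
$\|\nabla^2d_j\|\le1/d$. The differences $\Delta_j=r_j-d_j$ satisfy
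\[
|\Delta_j|\le\eta,\qquad|\nabla\Delta_j|\le\eta/d,\qquad
\|\nabla^2\Delta_j\|\le2\eta/d^2 .
\]
We integrate along the segment from $(d_j)$ to $(r_j)$. By (\ref{dy}), $y_k$
changes by at most $2.1\eta$, and its gradient by at most
$2.08\eta/d+4.32\eta\le8.2\eta/d$. Both $|M_k|$ and $\|\nabla M_k\|$ are at
most $\rho/4$. So the change $J_1$ of the first term of (\ref{sys}) satisfies
\[
|J_1|\le1.6\rho\eta,\qquad \|\nabla J_1\|\le8.4\rho\eta/d .
\]
On the same segment, a product of three of the four functions is at most $8$,
its gradient is at most $12$, and its Hessian is at most $24/d+12$. So the
change $J_2$ of the second term satisfies
\begin{gather*}
|J_2|\le4c\eta(8/d+12)\le100c\eta/d,\\
\|\nabla J_2\|\le4c\eta(16/d^2+48/d+12)\le432c\eta/d^2 .
\end{gather*}
Since $|G|\le4/d$, formula (\ref{add}) bounds the further loss in
$\dot Q/|q|$ by
\[
24\rho\eta/d+1264c\eta/d^2\le330\rho^2\eta/\delta\le0.033 .
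\]
Together with (\ref{Q0}) and (\ref{loss1}), this gives
$\dot Q/|q|\ge B/16-0.033>0.01$.

\textbf{IV. The attractor.} Let $K$ be the complement of the holes at $t=0$.
By (\ref{rep}), the centres are hyperbolic sources, $f(K)$ lies in the
interior of $K$, and every point other than a centre eventually enters $K$.
The set $\Lambda=\bigcap_{m\ge0}f^m(K)$ is compact and connected. Its
complement consists of the unstable manifolds of the centres, which are four
open discs.

By (\ref{Q1}) and compactness, $Q(Df\xi)-Q(\xi)$ is at least a fixed positive
multiple of $|q(\xi)|$ over $K$. Thus the cone $Q\ge0$ is strictly invariant
and exponentially expanded by $Df$. Over $\Lambda$, the same holds for the
cone $Q\le0$ and $Df^{-1}$. By the cone criterion
\cite[Corollary 6.4.8]{KH}, $\Lambda$ is hyperbolic, with one-dimensional
stable and unstable bundles.

The chain recurrent set lies in the union of $\Lambda$ and the centres, so it
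is hyperbolic. This implies Axiom A with no cycles \cite{Rob}. An unstable
manifold either is open or lies in $\Lambda$, so it meets every stable
manifold transversally. Axiom A and strong transversality imply structural
stability \cite{Robbin}.

We must still show that $\Lambda$ is a single basic set. Let $\tilde f$ be a
lift of $f$ to the torus. It is an odd homeomorphism, smooth away from the
half-periods. The preimage of $K$ is connected, so we can choose the sign of
$\tilde f$ to make its derivative preserve the half-cone $\re\xi>|\im\xi|$
there. Then every fixed point of $\tilde f^m$ over $\Lambda$ has index $-1$. A
fixed half-period is repelling and has index $+1$.

We use two standard facts about a torus homeomorphism with hyperbolic matrix
$A$. First, there is a continuous map $h$ of the torus, homotopic to the
identity, with $h\tilde f=Ah$. On the universal cover it is the unique such
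map at bounded distance from the identity \cite{Franks}. By uniqueness $h$ is
odd, so it fixes the half-periods. Second, for each fixed point $b$ of $A^m$,
the fixed points of $\tilde f^m$ in $h^{-1}(b)$ form a Nielsen class, of total
index $\operatorname{sgn}\det(I-A^m)$ \cite{Jiang}.

For large odd $m$ some class contains no half-period, so this sign is $-1$.
Hence $\tr A>2$, and the sign is $-1$ for all $m$. Now let $b$ be any periodic
point of $A$. If $b$ is not a half-period, then $h^{-1}(b)$ contains exactly
one periodic point. If $b$ is a half-period, then the periodic points in
$h^{-1}(b)$ are $b$ and two saddles, exchanged by $\zeta\mapsto-\zeta$. Thus
$h$ induces a bijection from the periodic points of $f$ in $\Lambda$ to those
of $A$ on the torus modulo $\pm1$. The number of fixed points of $f^m$ in
$\Lambda$ is therefore
\[
\tfrac12\bigl(|\det(A^m-I)|+|\det(A^m+I)|\bigr)=\tr A^m .
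\]

Some basic set $\Lambda_0\subset\Lambda$ is an attractor. Let
$\tilde\Lambda_0$ be its preimage in the torus. It contains a whole unstable
manifold. On the universal cover this curve is tangent to the cone
$|\re\xi|>|\im\xi|$, so it is unbounded. Its image under $h$ is a connected
unbounded subset of an unstable line of $A$, and is therefore dense in the
torus. So $h$ maps $\tilde\Lambda_0$ onto the torus.

It follows that over each periodic orbit of $A$ there is a nonempty compact
invariant subset of $\tilde\Lambda_0$. By the closing lemma, there are
periodic orbits in $\tilde\Lambda_0$ arbitrarily close to this subset. Since
$A$ is expansive, those close enough lie over the same orbit of $A$. In view
of the bijection, $\Lambda_0$ contains all periodic points of $\Lambda$, so it
is the only basic set in $\Lambda$. Every point of $\Lambda$ then lies in
$W^u(\Lambda_0)=\Lambda_0$.

A connected basic set is mixing. If $\Lambda$ had an interior point, it would
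contain the whole stable manifold of a periodic point. By density it would
then contain all its local stable manifolds, so it would be open, which is
impossible. Hence $\Lambda$ is one-dimensional. Finally, the entropy of a basic
set is the exponential growth rate of its periodic points \cite{KH}. Theorem 1
is proved.

\textbf{Proof of Theorem 2.} Let $\mathcal M$ be the sphere without the points
$\pm\be_k$. The geodesics of the metric $\rho\,|d\bn|$ on $\mathcal M$ are
analytic and satisfy $\bnu\cdot(\ddot\bn-\nabla\ln\rho)=0$. They obey
(\ref{adm}) with $\gamma=0$. So it suffices to find a geodesic with
$\bn(t+T)=R\bn(t)$ and the given matrix. Closed geodesics are used in a similar
way to realize braids of three bodies in \cite{Mont}.

The standard generators $\sigma_1,\sigma_2$ of the braid group on three
strands lift to the matrices
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and
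$\bigl(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\bigr)$, which generate
$SL(2,\mathbb Z)$. So the given matrix comes from a motion of three points of
the plane for $0\le t\le T$, with a fourth point fixed at infinity. In the
standard stereographic coordinate the centres are $\pm a$ and $\pm1/a$, where
$a$ is the coordinate of $\bn$. Their cross-ratio $(1-a^2)^2/(1+a^2)^2$ is a
covering map from $\mathcal M$ to $\mathbb C\setminus\{0,1\}$. Lifting the
cross-ratio of the braid, we obtain a path $\bn(t)$ and M\"obius maps $g_t$
that send the four points to the centres, with $g_t(\infty)=\bn(t)$.

The maps $R_k$ are exactly the M\"obius maps that act on the centres by double
transpositions. So $R=g_Tg_0^{-1}$ permutes them by conjugation, and hence
permutes the pairs $\pm\be_k$. After composition with a rotation of the
octahedron it fixes $\pm\be_3$ and $\be_1$, so $R$ is itself such a rotation.
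Also $\bn(T)=R\bn(0)$.

Now minimize the length over the homotopy class of this path, keeping the
condition $\bn(T)=R\bn(0)$. The matrix is constant on this class. Since
$\rho\ge4/s_k$, a path of bounded length that comes close enough to one of the
points $\pm\be_k$ lies entirely in a small cap around it. The centres then
stay in two opposite caps, two in each. The great circle between the caps is
preserved, and it lifts to an essential curve on the torus. This gives $A$ an
eigenvalue $\pm1$, which is excluded. So a minimizing sequence stays in a
compact part of $\mathcal M$, and a minimizer exists. It is not constant,
since a constant path gives a matrix of finite order. Its extension by
$\bn(t+T)=R\bn(t)$ is locally minimizing, and hence is the required geodesic.
\hfill$\square$

\textbf{Proof of Theorem 3.} Take $n_k=\sqrt{2/3}\cos t_k$ and $T=2\pi/3$.
Then $R$ permutes the coordinates cyclically, $\ddot\bn=-\bn$, and
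$\bnu=\pm\mathbf u$, where $\mathbf u=(1,1,1)/\sqrt3$. The numbers $n_k$ are
the roots of $x^3-x/2-\sigma$, with $\sigma=\cos3t/\sqrt{54}$. Hence
\[
\Pi^2=\tfrac14-\sigma^2\ge\tfrac{25}{108},\qquad 0.481\le\Pi\le0.5 .
\]
Differentiation gives $\sqrt3\,\mathbf u\cdot\nabla\ln\rho=I_2-2I_1/S$, where
\[
I_1=\sum_k\frac{n_k}{s_k},\qquad
I_2=\sum_k\frac{n_k}{s_k^2}=\frac{5\sigma}{2\Pi^2}.
\]
This expression is an odd function of $\sigma$. Suppose that $\sigma\ge0$. By
Newton's identities, all odd power sums of the $n_k$ are nonnegative, and the
first three are $0$, $3\sigma$ and $5\sigma/2$. Expanding $I_1$ and $I_2$ in
power series, we get $2.4\sigma\le I_1\le I_2/2\le5.4\sigma$. So
$0\le I_2-2I_1/S\le9\sigma$.

Thus $\dot\gamma$ is an odd function of $\cos3t$, and
$|\dot\gamma|\le|\cos3t|/\sqrt2$. The solution with $\gamma(0)=0$ is
$T$-periodic, and $|\gamma|\le1/(3\sqrt2)<0.24<\Pi/2$. The curve is
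admissible.

Squaring $\sum_ks_ls_m=(S^2-2)/2$ and using $\sum_ks_l^2s_m^2=5/4$, we find
$S^3-4S-1/S=8\Pi$. The left side increases for $S\ge2$, so
$2.4<S\le1+\sqrt2$ and $\rho<12.2$. Therefore (\ref{par}) holds with
$c=\varepsilon$ and $\delta=55.29\,\varepsilon$.

Pass to the rotating stereographic coordinate
\[
W=\frac{-\bx\cdot\dot\bn+i\,\bx\cdot\mathbf u}{1-\bx\cdot\bn}.
\]
It sends $\bo_0$ to infinity and $\bo_k=2n_k\be_k-\bn$ to $w_k$. Since
$\sum p_j=1$, the rotation of the frame can be subtracted from each $V_j$
separately. The result is a polynomial in $W$ of degree at most two, equal to
$\dot w_k$ at $w_k$ for $k\ne j$. For $j\ne0$ the field vanishes at infinity,
so the degree is at most one. The polynomial is thus $L_j$, and (\ref{sys})
becomes (\ref{plane}).

It remains to find $A$. By (\ref{eight}), $\im w_k$ is an increasing function
of $\cos t_k$, and $\re w_k$ has the sign of $\sin2t_k$. During the period
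$-\pi/6\le t\le\pi/2$ the vertical order of the three points changes twice. At
$t=0$ the lower two change places, and the descending point passes on the
left. At $t=\pi/3$ the upper two change places, and the descending point
passes on the right. The braid is $\sigma_1\sigma_2^{-1}$, familiar from
stirring with three rods \cite{BAS}. So
$A=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$, and Theorem 1
gives all the assertions. \hfill$\square$

System (\ref{plane}) also yields explicit analytic flows with more holes. In a
moving holomorphic coordinate that vanishes at $\bo_j$, the velocity is this
coordinate times a real-analytic function, because $r_j$ is $d_j^2$ times such
a function. For an integer $m\ge2$, the substitution $W=w_1(t)+u^m$ therefore
gives an analytic $2\pi$-periodic system on the $u$-sphere. Its Poincar\'e map
covers $f^3$. The preimage of $K$ is connected, so the preimage of $\Lambda$
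is a connected hyperbolic attractor with dense periodic points. Its complement
consists of $2m+2$ discs.

In summary, (\ref{plane}) is a planar system with elementary analytic
coefficients whose Plykin attractor, basin, entropy and structural stability
are established for explicit parameter values. Formula (\ref{sys}) does the
same for every hyperbolic matrix, although the driving curve is then a
geodesic that is not given in closed form. The constants have not been
optimized, and in the range covered by Theorem 3 the holes $U_j$ are small, of
size proportional to $\varepsilon$. The argument depends on the particular
weights $p_j$, and it does not decide the hyperbolicity of the equations in
\cite{Kuz}.

\end{document}
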